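\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{Lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\heading}[1]{\bigskip\centerline{\bf #1}\nopagebreak\bigskip\noindent}

\begin{document}

\title{Topological loops whose multiplication groups \\ are Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in every dimension, the connected topological loops whose multiplication group is a solvable or a semisimple Lie group. Every simply connected loop with a Lie multiplication group arises by affine extensions from one with semisimple multiplication group. In dimensions $2$ and $3$ we describe all loops with a Lie multiplication group, and in dimension $2$ we give the exact list of the groups. This list corrects and extends a theorem of Figula according to which only elementary filiform groups occur.
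\end{abstract}

\heading{Introduction}
The translations of a loop $L$ generate its multiplication group $Mult(L)$, and the partitions of $L$ preserved by this group are the congruences of $L$ (cf. \cite{bruck}). For a connected topological loop the group $Mult(L)$ is usually infinite-dimensional. So one asks for which loops it is a Lie group, and which Lie groups arise in this way.

These questions have been treated one dimension at a time. In dimension $1$ only groups occur (\cite{loops}, Theorem 18.18). In dimension $2$, Theorem 1 of Figula's paper \cite{F2} states that the multiplication group of a proper loop, if it is a Lie group, is an elementary filiform group $\mathbb F_{n+2}$ with $n\ge2$. In dimension $3$ there are results for nilpotent and for quasi-simple groups (\cite{F3}, \cite{FL}, \cite{Fq}) and for solvable groups of dimension at most $6$ (\cite{Fs}, \cite{FA}, \cite{AF}). By \cite{FA}, a $3$-dimensional simply connected loop with solvable Lie multiplication group is classically solvable, as in Vesanen's theorem \cite{vesanen} on finite loops.

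The list in dimension $2$ is incomplete. The multiplication
\begin{equation}\label{example}
(x,s)(y,t)=(x+y,\ s+(1+x^2)t)
\end{equation}
defines a proper loop on $\R^2$. Its translations generate the group of all maps $(y,t)\mapsto(y+a,ct+v(y))$, where $c>0$ and $v$ is a polynomial of degree at most $2$. This is a $5$-dimensional Lie group with trivial centre. Hence (\ref{example}) contradicts Theorem 1 of \cite{F2}, the description quoted there from Theorem 28.1 of \cite{loops}, and the central nilpotency asserted in \cite{AF}. We use none of these classification results. We first prove two theorems valid in all dimensions and then deduce the low-dimensional cases.

We call $L$ an \emph{affine extension} of $L/N$ if $N\ne\{e\}$ is a closed normal subloop whose cosets are real affine spaces, and all translations of $L$ map cosets affinely onto cosets. For a real division algebra $D$ with identity, $S(D)$ denotes the loop $(D\setminus\{0\})/\R_{>0}$.

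\begin{thm}\label{semisimple}
Let $L$ be a simply connected topological loop.

(a) If $Mult(L)$ is a Lie group, then there are simply connected loops $L=L_0,L_1,\dots,L_r$, $r\ge0$, such that $L_{i-1}$ is an affine extension of $L_i$ and $Mult(L_r)$ is a semisimple (possibly trivial) Lie group.

(b) The group $Mult(L)$ is a semisimple Lie group if and only if $L$ is a direct product of loops of the following types:
\begin{enumerate}
\item[(i)] a simply connected Lie group with simple Lie algebra $\mathfrak s$;
\item[(ii)] the loop of elements of norm $1$ in the real division octonions, the real split octonions or the complex octonions;
\item[(iii)] a non-Moufang loop $S(D)$ with $d=\dim D\in\{4,8\}$.
\end{enumerate}
The multiplication group of such a factor has the Lie algebra $\mathfrak s\oplus\mathfrak s$ in case (i); $\mathfrak{so}_8(\R)$, $\mathfrak{so}_{4,4}(\R)$ or $\mathfrak{so}_8(\C)$ in case (ii); and $\mathfrak{sl}_d(\R)$ in case (iii). Both values of $d$ occur. In particular, exactly five simple Lie algebras belong to multiplication groups of connected topological loops.
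\end{thm}

An \emph{exponential polynomial} on $\R^k$ is a linear combination of functions $u^\alpha e^{\ell(u)}$ with complex-valued linear forms $\ell$. Let $X=\R^k\times\K_1\times\dots\times\K_m$, where each $\K_j$ is $\R$ or $\C$, and write $x=(x_0,x_1,\dots,x_m)$. A function on $X$ is \emph{admissible} if it is a polynomial in the real coordinates of $x_1,\dots,x_m$ whose coefficients are exponential polynomials in $x_0$. A function on $X\times X$ is admissible if it is a finite sum of products $f(x)g(y)$ of admissible functions.

\begin{thm}\label{solvable}
The multiplication group of a simply connected topological loop $L$ is a solvable Lie group if and only if $L$ is isomorphic to a space $X$ as above with the multiplication
\begin{equation}\label{triangular}
(xy)_0=x_0+y_0,\qquad (xy)_j=\varphi_j(y)\,x_j+\psi_j(x)\,y_j+\theta_j(x,y)\quad(1\le j\le m).
\end{equation}
Here $\varphi_j,\psi_j,\theta_j$ are admissible $\K_j$-valued functions of the coordinates of index less than $j$, the functions $\varphi_j,\psi_j$ have no zeros, $\varphi_j(0)=\psi_j(0)=1$ and $\theta_j(x,0)=\theta_j(0,y)=0$.

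The group $Mult(L)$ is a nilpotent Lie group if and only if one can take $\K_j=\R$, $\varphi_j=\psi_j=1$ and polynomials $\theta_j$.
\end{thm}

The loops (\ref{triangular}) are iterated abelian extensions. Hence solvability of the Lie group $Mult(L)$ implies, in every dimension, that $L$ is congruence solvable in the sense of \cite{SV}. This is stronger than classical solvability.

For a monic real polynomial $p$ let $E_p$ be the space of real solutions of $p(d/dy)v=0$. We define two transformation groups of $\R^2$:
\begin{align*}
G_p&=\{(y,t)\mapsto(y+a,\ t+v(y));\ a\in\R,\ v\in E_p\},\\
G_p^+&=\{(y,t)\mapsto(y+a,\ ct+v(y));\ a\in\R,\ c>0,\ v\in E_p\}.
\end{align*}

\begin{thm}\label{two}
(a) A simply connected $2$-dimensional topological loop has a Lie group as its multiplication group if and only if it is isomorphic to $\R^2$ with the multiplication
\begin{equation}\label{plane}
(x,s)(y,t)=(x+y,\ \varphi(y)s+\psi(x)t+\theta(x,y)),
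\end{equation}
where $\varphi,\psi,\theta$ are real exponential polynomials with $\varphi,\psi>0$, $\varphi(0)=\psi(0)=1$ and $\theta(x,0)=\theta(0,y)=0$.

(b) In suitable coordinates, the multiplication groups of the proper loops among these are precisely
\begin{enumerate}
\item[(i)] the groups $G_p$ with $p(0)=0$ and $\deg p\ge3$;
\item[(ii)] the groups $G_p^+$ such that $p$ has two distinct real roots, or $p$ has a real root $\mu$ and at least three roots, counted with multiplicity, have real part $\mu$.
\end{enumerate}
\end{thm}

The nilpotent groups in this list are the $G_p$ with $p(\xi)=\xi^{n+1}$, $n\ge2$. These are the groups $\mathbb F_{n+2}$ found in \cite{F2}.

\begin{thm}\label{three}
A simply connected $3$-dimensional topological loop has a Lie group as its multiplication group if and only if it is isomorphic to a loop (\ref{triangular}) or to one of the following:
\begin{enumerate}
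\item[(i)] the universal covering group of $SL_2(\R)$, or a loop $S(D)$ with $\dim D=4$;
\item[(ii)] $\R^3$ with $xy=x+y+B(x,y)$, where $B$ is bilinear and none of the maps $B(x,\cdot)$, $B(\cdot,y)$ has a non-zero real eigenvalue;
\item[(iii)] $\R\times\R^2$ with $(x,s)(y,t)=(x+y,\ \Phi(y)s+\Psi(x)t+\theta(x,y))$, where $\Phi,\Psi:\R\to GL_2(\R)$ and $\theta:\R^2\to\R^2$ have exponential polynomials as entries, $\Phi(0)=\Psi(0)=I$ and $\theta(x,0)=\theta(0,y)=0$.
\end{enumerate}
\end{thm}

The vector product gives an example of type (ii) with non-solvable multiplication group.

A connected loop is the factor of its universal covering loop by a discrete central subgroup, and the two multiplication groups are Lie groups simultaneously. So the theorems also cover loops which are not simply connected. We do not solve the isomorphism problem for the normal forms. If $\dim L\ge4$ and $Mult(L)$ is neither solvable nor semisimple, we obtain only the necessary condition of Theorem \ref{semisimple}(a).

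The loops in Theorem \ref{semisimple}(b) are well known; the point is that there are no others. Two steps of the proof have models elsewhere. Lemma \ref{moufang} is a version of the characterization of Moufang webs by an alternating curvature tensor (cf. \cite{AS}). Lemma \ref{projective} is a real analogue of the relation between finite semifields and projective multiplication groups studied by G. P. Nagy \cite{nagy}. For related work on polynomial nilpotent loops see \cite{MPS}.

\heading{Preliminaries}
All topological loops are connected manifolds. The identity is $e$, the translations are $\lambda_x(y)=xy=\rho_y(x)$, and the divisions are $x\backslash y$ and $x/y$. A loop is proper if it is not a group. Every $Mult(L)$-invariant partition of $L$ consists of the cosets of a normal subloop $N$, and $Mult(L/N)$ is the group induced on these cosets.

We say that $Mult(L)$ is a Lie group if the hypothesis of the following lemma holds. This is so if the closure of $Mult(L)$ in the homeomorphism group of $L$ is a Lie group, which is the hypothesis of \cite{F2}. The groups $G_p$ and $G_p^+$ are closed in the homeomorphism group of $\R^2$, so Theorem \ref{two} holds with either convention.

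\begin{Lemma}\label{analytic}
Assume that the translations of $L$ lie in a second countable Lie group $\Gamma$ acting continuously and effectively on $L$. Then $Mult(L)$ is a connected Lie subgroup of $\Gamma$, and $L$ is an analytic loop for which $x\mapsto\lambda_x$ and $x\mapsto\rho_x$ are analytic.
\end{Lemma}
\begin{proof}
As a homogeneous space of $\Gamma$, the manifold $L$ is analytic. Choose points $y_1,\dots,y_r$ whose common stabilizer $\Delta$ has minimal dimension. The identity component of $\Delta$ fixes every point, so $\Delta$ is discrete.

The map $x\mapsto(\lambda_xy_i)_i=(\rho_{y_i}x)_i$ is analytic and takes its values in one $\Gamma$-orbit in $L^r$. Orbits are initial submanifolds, so the map is analytic into $\Gamma/\Delta$. Thus locally $\lambda_x=\sigma(x)\delta(x)$ with $\sigma$ analytic and $\delta(x)\in\Delta$. For each $y$ the point $\delta(x)y$ depends continuously on $x$ and takes countably many values. Hence $\delta$ is locally constant and $\lambda_x$ is analytic in $x$. The same holds for $\rho_x$. Finally $Mult(L)$ is arcwise connected, hence a Lie subgroup by Yamabe's theorem.
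\end{proof}

We write $G=Mult(L)$ and denote its universal covering group by $\tilde G$. Its Lie algebra $\g$ is regarded as a space of vector fields on $L$. The isotropy algebra at $e$ is $\h$, and $\fl$ is the image of $\h$ in $\mathfrak{gl}(V)$, where $V=T_eL=\g/\h$. The action of $\tilde G$ lifts to the universal covering loop and contains its translations. Hence both loops have the same $\g$.

Besides standard Lie theory we use the following results.

\medskip\noindent
(A) A connected $H$-space with finitely generated homology has $\pi_2=0$ (\cite{browder}).

\medskip\noindent
(B) A maximal proper subalgebra of a real semisimple Lie algebra $\g$ is parabolic or reductive in $\g$ (\cite{bourbaki}, Ch. VIII, \S10).

\medskip\noindent
(C) Let $\g=\g_{-1}\oplus\g_0\oplus\g_1$ be a graded complex simple Lie algebra, and regard $\g_0$ as a subalgebra of $\mathfrak{gl}(\g_{-1})$. Exclude the case that $\g=\mathfrak{sl}_{n+1}(\C)$ and $\g_0\oplus\g_1$ stabilizes a line or a hyperplane. Then $\g$ is the full prolongation of $(\g_{-1},\g_0)$ (\cite{yamaguchi}, \S5). This means that every symmetric bilinear map $S$ with all $S(x,\cdot)\in\g_0$ has the form $S(x,y)=[[\xi,x],y]$ for a unique $\xi\in\g_1$, and every symmetric trilinear map $S$ with all $S(x,y,\cdot)\in\g_0$ vanishes.

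\medskip\noindent
(D) A simply connected analytic Moufang loop is determined by its tangent Malcev algebra, and the ideals of this algebra are tangent to normal subloops (\cite{kuzmin2}, \cite{kerdman}). A simple real Malcev algebra is a Lie algebra or the algebra of trace zero elements in one of the three octonion algebras of Theorem \ref{semisimple} (\cite{kuzmin1}).

\medskip\noindent
(E) A finite-dimensional real division algebra has dimension $1,2,4$ or $8$ (\cite{BM}).

\begin{Lemma}\label{normal}
Let $L$ be simply connected. Let $\fk$ be a subalgebra with $\h\subseteq\fk\subseteq\g$, and let $K$ be the corresponding connected subgroup of $\tilde G$.

(i) The orbit $N=K(e)$ is a closed simply connected normal subloop, and $L/N=\tilde G/K$ is simply connected.

(ii) If $\fk=\mathfrak a+\h$ for an abelian ideal $\mathfrak a\ne0$, then $L$ is an affine extension of $L/N$, and $\mathfrak a$ induces on each coset all translations of this affine space.
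\end{Lemma}
\begin{proof}
(i) The stabilizer $H$ of $e$ in $\tilde G$ is connected, so $H\subseteq K$. Let $\bar K$ be the closure of $K$. The fibres of $L\to W=\tilde G/\bar K$ form an invariant partition, so $W$ is a topological loop. As a quotient of connected Lie groups, $W$ has the homotopy type of a compact manifold. By (A) we have $\pi_2(W)=0$, and the homotopy sequence gives $\pi_1(\bar K)=0$. Now $K$ is a connected normal Lie subgroup of the simply connected group $\bar K$, hence closed. So $K=\bar K$, and both $K/H$ and $\tilde G/K$ are simply connected.

(ii) Let $A$ be the connected normal subgroup belonging to $\mathfrak a$. The cosets of $N$ are the orbits $A/A_p$. They have positive dimension since $G$ is effective. By (i) the abelian Lie groups $A/A_p$ are simply connected, hence vector groups. An element $g$ induces by conjugation a linear isomorphism $A/A_p\to A/A_{gp}$, so it maps orbits affinely onto orbits.
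\end{proof}

\heading{Proofs}
In Lemmas \ref{irreducible}--\ref{projective} the loop $L$ is simply connected and $G=Mult(L)$ is a Lie group.

\begin{Lemma}\label{irreducible}
If $\h$ is a maximal subalgebra of $\g$, then $\fl$ is irreducible on $V$.
\end{Lemma}
\begin{proof}
An $\fl$-invariant subspace $U\subseteq V$ defines a $G$-invariant distribution $\mathcal U$ on $L$. In coordinates centred at $e$ write $xy=x+y+B(x,y)+O(3)$ with $B$ bilinear. For $u\in U$ the vector fields
\[
u^\lambda(x)=d\lambda_x(u)=u+B(x,u)+\dots,\qquad u^\rho(x)=d\rho_x(u)=u+B(u,x)+\dots
\]
are sections of $\mathcal U$. Their difference vanishes at $e$, so its derivative at $e$ takes values in $U$. Thus $B(x,u)-B(u,x)\in U$ for all $x\in V$. In particular $[u^\lambda,w^\lambda](e)=B(u,w)-B(w,u)\in U$ for $u,w\in U$.

The fields $u^\lambda$ span $\mathcal U$. So $\mathcal U$ is involutive at $e$, and by homogeneity everywhere. Therefore the preimage of $U$ in $\g$ is a subalgebra, and $U$ is $0$ or $V$.
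\end{proof}

We say that $\fl$ has \emph{property $(*)$} if every trilinear map $\tau:V^3\to V$ such that all maps $\tau(\cdot,y,z)$, $\tau(x,\cdot,z)$, $\tau(x,y,\cdot)$ lie in $\fl$ is alternating.

\begin{Lemma}\label{moufang}
If $\fl$ has property $(*)$, then $L$ is a Moufang loop.
\end{Lemma}
\begin{proof}
In coordinates centred at $e$, the function $(xy)z-x(yz)$ vanishes if one argument is $e$. Hence it equals $\tau(x,y,z)+O(4)$ with $\tau$ trilinear. The elements
\[
\rho_{yz}^{-1}\rho_z\rho_y,\qquad (\lambda_x\rho_z)^{-1}\rho_z\lambda_x,\qquad \lambda_{xy}^{-1}\lambda_x\lambda_y
\]
of $G$ fix $e$, and each is the identity if one of its two parameters is $e$. Their differentials at $e$ are
\[
I+\tau(\cdot,y,z)+\dots,\qquad I+\tau(x,\cdot,z)+\dots,\qquad I-\tau(x,y,\cdot)+\dots.
\]
Taking mixed second derivatives in the parameters, we see that $\tau$ lies in $\fl$ in each variable. So $\tau$ is alternating.

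This argument uses only that the translations lie in $G$, and all isotropy algebras $\g_p$, $p\in L$, are conjugate. Hence it applies to every isotope $x\circ y=(x/b)(a\backslash y)$. This isotope has the identity $ab$. Its left translations form the set $\Lambda\lambda_a^{-1}$, where $\Lambda=\{\lambda_x;\ x\in L\}$ is a closed submanifold of $G$.

Equip $G$ with the bi-invariant torsion-free connection whose geodesics are the translates of one-parameter subgroups. We claim that $\Lambda$ is totally geodesic. Fix $a\in L$ and let $T\subseteq\g$ be the tangent space of $\Lambda\lambda_a^{-1}$ at $1$. Since right translations of $L$ are diffeomorphisms, $T$ is a complement of every $\g_p$. For a given $p$, the manifold $\Lambda\lambda_a^{-1}$ consists near $1$ of elements
\[
\exp(Y+Q_p(Y)+O(3)),\qquad Y\in T,
\]
with a quadratic map $Q_p:T\to\g_p$. The class of $Q_p(Y)$ modulo $T$ is half the second fundamental form, and does not depend on $p$.

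Consider the isotope with $b=a\backslash p$, whose identity is $p$. Let its left translation by $x$ be $\exp(Y+Q_p(Y)+O(3))$. The square of this element is $\exp(2Y+2Q_p(Y)+O(3))$, and it sends $p$ to $\exp(2Y)p+O(3)$. So the left translation by $x\circ x$ is $\exp(2Y+4Q_p(Y)+O(3))$. For the translations of the isotope we obtain
\[
\lambda_{x\circ x}^{-1}\lambda_x^2=\exp(-2Q_p(Y)+O(3)).
\]
As $\tau(x,x,\cdot)=0$ for the isotope, the vector field $Q_p(Y)$ has zero linear part at $p$.

Now fix $Y$. A basis $Y_1,\dots,Y_n$ of $T$ is a global frame on $L$, so $Q_e(Y)=\sum f_iY_i$ with analytic functions $f_i$. The field $Q_p(Y)$ is the element of $Q_e(Y)+T$ vanishing at $p$, namely $\sum(f_i-f_i(p))Y_i$. Its linear part at $p$ is $\sum df_i(p)\otimes Y_i(p)$. Hence all $f_i$ are constant and $Q_e(Y)\in T$. So the second fundamental form of $\Lambda$ vanishes at $\lambda_a$, and the claim follows.

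For $x,y$ near $e$ there is a geodesic $\gamma$ in $\Lambda$ with $\gamma(0)=\lambda_x$ and $\gamma(1)=\lambda_y$. Since $\Lambda$ is closed, it contains $\gamma(-1)=\lambda_x\lambda_y^{-1}\lambda_x$. Taking $x=e$ gives $\lambda_y^{-1}\in\Lambda$. Therefore $\lambda_x\lambda_y\lambda_x\in\Lambda$, that is, $\lambda_x\lambda_y\lambda_x=\lambda_{x(yx)}$ for $x,y$ near $e$. By analyticity this left Bol identity holds on all of $L$. The opposite loop gives the right Bol identity, and the two identities together say that $L$ is Moufang.
\end{proof}

\begin{Lemma}\label{algebraic}
Let $\g$ be semisimple and $\h$ maximal. Then $\fl$ has property $(*)$, or $\g=\mathfrak{sl}_{n+1}(\K)$ with $\K\in\{\R,\C\}$, $n\ge1$, and $\h$ is the stabilizer of a line.
\end{Lemma}
\begin{proof}
Let $\tau$ lie in $\fl$ in each variable. Let $\n$ be the orthogonal space of $\h$ for the Killing form $(\,,)$. As an $\h$-module $\n$ is dual to $V$, hence irreducible by Lemma \ref{irreducible}. So $\n\cap\h=0$ or $\n\subseteq\h$.

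If $\n\cap\h=0$, then $V\cong\n$ carries an $\fl$-invariant non-degenerate symmetric form. The expression $(\tau(x,y,z),w)$ changes sign when $w$ is interchanged with $x$, $y$ or $z$. These transpositions generate $S_4$, so $\tau$ is alternating.

Let $\n\subseteq\h$. Then $\n$ is a totally isotropic ideal of $\h$. It is solvable by Cartan's criterion, and then abelian by irreducibility. From $([\n,\g],\n)=(\g,[\n,\n])=0$ we get $[\n,\g]\subseteq\h$, so $(\operatorname{ad}u)^3=0$ for $u\in\n$. Thus $\h$ is not reductive in $\g$. By (B) it is parabolic, and its nilradical $\n$ is abelian. Since $\h$ is maximal and contains no non-zero ideal of $\g$, the algebra $\g$ is simple. Consequently
\[
\g=\g_{-1}\oplus\g_0\oplus\g_1,\qquad \h=\g_0\oplus\g_1,\qquad V=\g_{-1},\qquad\fl=\g_0.
\]

The complexification of $\g$ is simple or the sum of two conjugate simple ideals. If their grading is the one excluded in (C), then, up to an automorphism, $(\g,\h)$ is the exceptional pair of the lemma. Otherwise we complexify $\g$ and $\tau$. The conclusions of (C) hold for $\g$, because the prolongation of a direct sum is the direct sum of the prolongations. Hence there is a linear map $\xi:\g_{-1}\to\g_1$ with
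\[
\tau(x,y,z)+\tau(y,x,z)=[[\xi(z),x],y].
\]

Let $x\in\g_{-1}$ be conjugate, under the connected group of $\g_0$, to a lowest root vector of a simple ideal. Since the lowest root is long, $[[w,x],x]=c\,(w,x)\,x$ for all $w\in\g_1$, with a constant $c\ne0$. Put $f(z)=(\xi(z),x)$. The map $z\mapsto f(z)x$ is a multiple of $\tau(x,x,\cdot)$, so it lies in $\g_0$. By (C) the symmetric trilinear map $f(z_1)f(z_2)f(z_3)x$ vanishes, and so $f=0$.

These vectors $x$ span $\g_{-1}$, because the part of degree $-1$ of each simple ideal is irreducible. Hence $\xi=0$ and $\tau$ is skew in its first two variables. The hypothesis on $\tau$ is symmetric in the three variables, so $\tau$ is alternating.
\end{proof}

\begin{Lemma}\label{projective}
In the exceptional case of Lemma \ref{algebraic} we have $\K=\R$ and $L\cong S(D)$, where $\dim D=n+1\in\{4,8\}$.
\end{Lemma}
\begin{proof}
The manifold $L$ covers the projective space $P^n(\K)$ equivariantly. Hence $P^n(\K)$ is a factor loop whose translations are projectivities. A translation $\lambda_x$ with $x\ne e$ has no fixed point, so $\K=\R$.

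We use homogeneous coordinates. The map $\lambda_x$ sends a fixed projective frame $y_0,\dots,y_{n+1}$ to the frame $\rho_{y_0}(x),\dots,\rho_{y_{n+1}}(x)$, whose coordinates are linear in $x$. By Cramer's rule, $\lambda_x$ is represented by a matrix $M(x)$ of homogeneous polynomials which is invertible for all $x\ne0$. We may assume that its entries are coprime. Then the components of $M(x)y$ are coprime too. Indeed, a common factor of degree $0$ in $y$ would divide all entries, and one of degree $1$ in $y$ would force $M(x)$ to have rank at most $1$.

In the same way $\rho_y$ is represented by a matrix $M'(y)$ such that the components of $M'(y)x$ are coprime. The polynomial vectors $M(x)y$ and $M'(y)x$ are proportional. By unique factorization they agree up to a constant. Hence $M(x)y$ is a bilinear product on $\R^{n+1}$ without zero divisors.

Left and right multiplication by a vector representing $e$ are scalar maps, with the same scalar. After rescaling we obtain a division algebra $D$ with identity. If $n=1$, then $D=\C$ and $L$ is an abelian group, contrary to $\g=\mathfrak{sl}_2(\R)$. So $n+1\in\{4,8\}$ by (E), and $L$ is the universal covering $S(D)$ of $(D\setminus\{0\})/\R^*$.
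\end{proof}

\noindent{\bf Proof of Theorem \ref{semisimple}}
\begin{proof}
If $\g$ is not semisimple, it has a non-zero abelian ideal. So (a) follows from Lemma \ref{normal} by induction on $\dim L$.

Let $\g\ne0$ be semisimple. Suppose first that $\h$ is not maximal. We show that $L$ is a direct product. Choose a subalgebra $\fk\ne\g$ which is minimal among those properly containing $\h$, and let $N$ be its normal subloop. Let $M$ be the identity component of the kernel of $G$ on $L/N$, and $\m$ its Lie algebra. For $x\in N$ we have $\lambda_x,\rho_x\in M$, and hence $\fk=\m+\h$. Let $\m'$ be the ideal complementary to $\m$, with connected group $M'$, and put $\fk'=\m'+\h$. Then $\fk+\fk'=\g$, and by minimality $\fk\cap\fk'$ is $\fk$ or $\h$.

If $\fk\cap\fk'=\fk$, then $\fk'=\g$ and $M'$ is transitive on $L$. As $M$ centralizes $M'$, it acts freely. Thus $\lambda_x=\rho_x$ for $x\in N$, and $x\mapsto\lambda_x$ is an isomorphism of the commutative loop $N$ onto $M$. This is impossible, since $\m\ne0$ is semisimple.

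So $\fk\cap\fk'=\h$. Let $N'$ be the normal subloop of $\fk'$. The group $M'$ is transitive on $L/N$ and trivial on $L/N'$, while $M$ is trivial on $L/N$ and transitive on $L/N'$. Hence the homomorphism $L\to L/N\times L/N'$ is an equivariant map of homogeneous spaces of equal dimension. It is a covering of a simply connected space, hence an isomorphism. Both factors have smaller dimension than $L$ and semisimple multiplication groups.

By induction we may now assume that $\h$ is maximal. By Lemmas \ref{moufang}--\ref{projective}, either $L$ is Moufang, or $L\cong S(D)$ and $\g=\mathfrak{sl}_d(\R)$ with $d\in\{4,8\}$. If $L$ is Moufang, then its Malcev algebra has no proper non-zero ideal, by (D) and Lemma \ref{irreducible}. It is not abelian, since $\g$ is semisimple. So (D) shows that $L$ is of type (i) or (ii). Otherwise $L$ is of type (iii).

Conversely, the multiplication group of a direct product is the product of the multiplication groups. For type (i) it is locally the square of the group. For type (ii), the left and right multiplications by the elements of trace zero generate the orthogonal Lie algebra of the norm (cf. \cite{schafer}, Ch. III).

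For any $S(D)$ with $d\in\{4,8\}$ the translations lie in $SL_d(\R)$, acting on the sphere. By compactness $S(D)$ is not an affine extension, so $\g$ is semisimple. A sphere is not a product of manifolds of positive dimension, so $\h$ is maximal. By what we have proved, either $\g=\mathfrak{sl}_d(\R)$, or $S(D)$ is the loop of unit quaternions or unit octonions and $G$ is compact.

To obtain the first alternative, replace the product of the quaternions or octonions by $\alpha xy+(1-\alpha)yx$ with $\alpha<1$ close to $1$. By compactness of the sphere this is again a division algebra with identity. Left multiplication by an imaginary unit has eigenvalues of the two different moduli $1$ and $2\alpha-1$. Hence $G$ is not compact, and both values of $d$ occur.
\end{proof}

\noindent{\bf Proof of Theorem \ref{solvable}}
\begin{proof}
Let $G$ be solvable. We first put its action into a normal form. Let $H$ be the stabilizer of $e$ in $\tilde G$, and let $N_1$ be the commutator subgroup of $\tilde G$, with Lie algebra $\n_1$. Choose $X_1,\dots,X_k\in\g$ representing a basis of $\g/(\n_1+\h)$, and put $s(u)=\exp(u_1X_1)\cdots\exp(u_kX_k)$.

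By Lie's theorem there are ideals $\n_1\supset\n_2\supset\dots\supset\n_{r+1}=0$ of $\g$ such that each $\n_j/\n_{j+1}$ is $\R$ or $\C$, with $\tilde G$ acting by scalars and $N_1$ acting trivially. Let $N_j$ be the corresponding groups. The $H$-module
\[
U_j=\n_j/(\n_{j+1}+\n_j\cap\h)
\]
is $0$, $\R$ or $\C$, and $h\in H$ acts on it by a scalar $\chi_j(h)$. We represent $U_j$ by a subspace of $\n_j$.

The orbit $N_1(e)$ is simply connected by Lemma \ref{normal}, so $N_1\cap H$ is connected. Hence $z\mapsto\exp z_1\cdots\exp z_r(e)$, $z_j\in U_j$, gives Malcev coordinates on $N_1(e)$. In these coordinates the action of the nilpotent group $N_1$ is polynomial (cf. \cite{CG}, \S1.2), and
\[
(u,z)\mapsto s(u)\exp z_1\cdots\exp z_r(e)
\]
is a global coordinate system on $L$.

Write $g\in\tilde G$ as $g=s(a)nh$ with $n\in N_1$ and $h\in H$. Then
\[
g\,s(u)=s(u+a)\,n(u)\,h,\qquad n(u)=s(u+a)^{-1}g\,s(u)h^{-1}\in N_1.
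\]
By the theorems of Ado and Lie, $\tilde G$ has a matrix representation in which $N_1$ is faithful and unipotent. Hence the coordinates of $\log n(u)$ are exponential polynomials in $u$, lying in a finite-dimensional space independent of $g$. We have $g(u,z)=(u+a,z')$, where $z'$ are the coordinates of
\[
n(u)\exp(\operatorname{Ad}_hz_1)\cdots\exp(\operatorname{Ad}_hz_r)(e).
\]
So the components of $z'$ are admissible functions of $(u,z)$ in a finite-dimensional space independent of $g$.

The orbits of $N_j$ in $N_1(e)$ are obtained by fixing $z_1,\dots,z_{j-1}$. Since $N_j/N_{j+1}$ is central in $N_1/N_{j+1}$, an element $\exp w$ with $w\in\n_j$ adds to $z_j$ the class of $w$ in $U_j$. The element $n(u)h$ permutes the orbits of each $N_j$, and conjugation by it multiplies the class of $w$ by $\chi_j(h)$. Therefore $z_j'-\chi_j(h)z_j$ depends only on $u,z_1,\dots,z_{j-1}$. Omitting the spaces $U_j=0$, we have identified $L$ with a space $X$ on which every $g\in G$ acts by
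\begin{equation}\label{action}
y_0\mapsto y_0+a,\qquad y_j\mapsto c_jy_j+f_j(y_0,\dots,y_{j-1}).
\end{equation}
Here $c_j\in\K_j^*$, and $f_j$ lies in a fixed finite-dimensional space of admissible functions.

Now apply (\ref{action}) to $\lambda_x$ and $\rho_y$. Since $e=0$, we get $(xy)_0=x_0+y_0$. The function $(xy)_j$ lies in one finite-dimensional space $P$ of admissible functions in each of the variables $x,y$. Hence it lies in $P\otimes P$ and is admissible. It is $\K_j$-affine in $x_j$ and in $y_j$, so
\[
(xy)_j=\kappa\,x_jy_j+\varphi_jx_j+\psi_jy_j+\theta_j,
\]
with coefficients depending on the coordinates of smaller index. The coefficient $\kappa x_j+\psi_j$ of $y_j$ is the constant $c_j$ of $\lambda_x$. It vanishes for no value of $x_j$, so $\kappa=0$. Thus $\psi_j$ has no zeros and depends only on $x$. Likewise $\varphi_j$ has no zeros and depends only on $y$. The normalizations express that $0$ is the identity. This proves (\ref{triangular}).

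If $G$ is nilpotent, we take the $\n_j/\n_{j+1}$ one-dimensional with trivial action, and a representation in which all of $\tilde G$ is unipotent. Then $c_j=1$ and the $f_j$ are polynomials.

Conversely, (\ref{triangular}) defines a topological loop, since both divisions can be carried out coordinate by coordinate. We construct solvable Lie groups $\Gamma_j$ acting on the coordinates $y_0,\dots,y_j$, with two properties:
\begin{itemize}
\item $\Gamma_j$ contains the maps induced by all translations of the loop;
\item every admissible function of $y_0,\dots,y_j$ lies in a finite-dimensional $\Gamma_j$-invariant space of admissible functions.
\end{itemize}
Take $\Gamma_0=\R^k$. Given $\Gamma_{j-1}$, choose a finite-dimensional invariant $\K_j$-space $P_j$ of admissible functions containing $\varphi_j$, $\psi_j$ and all $\theta_j(x,\cdot)$, $\theta_j(\cdot,y)$. Let $\Gamma_j$ consist of the maps
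\[
(y',y_j)\mapsto(\gamma y',\ cy_j+f(y')),\qquad\gamma\in\Gamma_{j-1},\ c\in\K_j^*,\ f\in P_j.
\]
This is a solvable Lie group with the first property. The real and imaginary parts of $y_j$ and of the elements of $P_j$ span a finite-dimensional invariant space. The second property passes to sums and products of functions, so it holds as well. Hence $Mult(L)\le\Gamma_m$ is a solvable Lie group.

In the polynomial case we allow only $c=1$ and polynomial $f$. The same induction shows that $\Gamma_j$ acts unipotently on finite-dimensional invariant spaces of polynomials. Therefore each $\Gamma_j=\Gamma_{j-1}\ltimes P_j$ is nilpotent.
\end{proof}

\begin{Lemma}\label{bilinear}
If $st=s+t+B(s,t)$, with $B$ bilinear, is a loop on $\R^2$, then $B(s,t)=\ell(s)\ell(t)b$ for a linear form $\ell$ and a vector $b$ with $\ell(b)=0$.
\end{Lemma}
\begin{proof}
As $I+B(s,\cdot)$ is invertible for all $s$, no $B(s,\cdot)$ has a non-zero real eigenvalue. Every $2$-dimensional space of real $2\times2$ matrices contains a non-zero symmetric matrix. Hence $s\mapsto B(s,\cdot)$ has rank at most $1$, and so has $t\mapsto B(\cdot,t)$. Thus $B(s,t)=\ell(s)\ell'(t)b$. If $B\ne0$, the eigenvalue condition gives $\ell(b)=\ell'(b)=0$, so $\ell$ and $\ell'$ are proportional.
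\end{proof}

\noindent{\bf Proof of Theorem \ref{two}}
\begin{proof}
(a) Let $G$ be a Lie group and $\dim L\in\{1,2\}$. By Theorem \ref{semisimple}, $L$ is an affine extension of some $L/N$. If $N=L$, then $L$ is a vector space with $xy=x+y+B(x,y)$ and $B$ bilinear. For $\dim L=1$ this forces $B=0$, so $L=\R$.

Let $\dim L=2$. If $N=L$, Lemma \ref{bilinear} shows that $G$ is solvable. If $\dim N=1$, then $L/N=\R$. The kernel of $G$ on $L/N$ acts on each coset by affine maps of a line, so it is metabelian, and $G$ is again solvable. Now (a) follows from Theorem \ref{solvable}.

\medskip
(b) \emph{The form of the group.} By (\ref{plane}), the algebra $\g$ consists of fields $\alpha\partial_y+(\gamma t+v(y))\partial_t$ with exponential polynomials $v$. It contains $\varphi(y)\partial_t$ and a field $\partial_y+(\mu t+b(y))\partial_t$. The new coordinate
\[
e^{-\mu y}t-\int_0^ye^{-\mu\eta}b(\eta)\,d\eta
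\]
in place of $t$ turns the latter field into $\partial_y$. Now $\{v;\ v\partial_t\in\g\}$ is finite-dimensional and invariant under differentiation. So it is a space $E_p$, and it contains a function without zeros.

If $\g=\R\partial_y+E_p\partial_t$, then $G=G_p$. Otherwise $\g$ contains in addition a field $(t+w(y))\partial_t$, where we may assume $w(0)=0$. Bracketing with $\partial_y$ gives $w'\in E_p$. In the coordinate $t+w(y)$ we therefore have $G=G_p^+$.

As in the proof of Theorem \ref{solvable}, the multiplication has the form (\ref{plane}) in the new coordinates too. Since the translations lie in $G$, we have $\varphi,\psi\in E_p$ and $\theta\in E_p\otimes E_p$.

\medskip
\emph{Necessity of (i).} Let $G=G_p$. Then $\varphi=\psi=1$, so $p(0)=0$. Suppose that $\deg p\le2$. Then $\theta$ is a multiple of $xy$ or of $(e^{\mu x}-1)(e^{\mu y}-1)$. Both functions have the form $f(x+y)-f(x)-f(y)$. So $L\cong\R^2$ is not proper.

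\medskip
\emph{Necessity of (ii).} Let $G=G_p^+$, and let $f\in E_p$ be positive. If $\alpha$ is the largest real part of an exponent of $f$, then
\[
f(y)=y^je^{\alpha y}(F(y)+o(1))\qquad(y\to+\infty)
\]
with a non-zero real trigonometric sum $F$. If $\alpha$ were not itself an exponent of $f$, the almost periodic function $F$ would have mean value $0$. Then $\liminf F<0$, contradicting $f>0$. The same applies to the smallest real part, with $y\to-\infty$. In particular $p$ has a real root $\mu$.

Suppose that the condition in (ii) fails. Then $\mu$ is the only real root, so all exponents of $f$ have real part $\mu$. Moreover, $\mu$ is at most a double root, and no non-real root has real part $\mu$. So $f=(c_0+c_1y)e^{\mu y}$, and $c_1=0$ by positivity. Hence $\varphi(y)=\psi(y)=e^{\mu y}$. All translations, and so all elements of $G$, then satisfy $c=e^{\mu a}$. This contradicts $G=G_p^+$.

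\medskip
\emph{Sufficiency.} Let $p(0)=0$ and $d=\deg p$. Consider a loop (\ref{plane}) with $\varphi=1$, $\psi\in E_p$ and $\theta\in E_p\otimes E_p$. Its multiplication group $G$ lies in $G_p^+$. The homomorphism $G\to\R\times\R_{>0}$ given by $(a,c)$ has simply connected image, hence connected kernel. So this kernel is a translation invariant subspace $E\subseteq E_p$, and $E$ contains $1$ and $\psi$. We shall arrange that $E=E_p$.

The translates of a generic element of $E_p$ span $E_p$. So a generic $v\in E_p$ with $v(0)=0$ generates $E_p$ together with $1$. If $\theta(x,y)=v(x)w(y)$ with $w\in E_p$, $w(0)=0$, then $G$ contains the maps
\begin{equation}\label{inner}
\rho_{(x,0)}^{-1}\lambda_{(x,0)}:(y,t)\mapsto(y,\ \psi(x)t+f_x(y)),\qquad f_x=v(x)w-w(x)v.
\end{equation}

For (i) take $\psi=1$ and $v,w$ linearly independent, which is possible since $d\ge3$. By (\ref{inner}) we have $v,w\in E$. So $E=E_p$ and $G=G_p$. The loop is not commutative and has a non-trivial centre, so it is not a $2$-dimensional simply connected Lie group.

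For (ii), the substitution $t\mapsto e^{\mu y}t$ allows us to shift all roots of $p$ by a real number. After a suitable shift, $p$ has a divisor with the roots in one column of the following table, where $\mu,\nu,\beta$ are real and non-zero, and $\mu\ne\nu$. If $d\le3$, we may take this divisor to be $p$ itself.
\[
\begin{array}{c|ccccc}
\text{roots}&0,\mu&0,\mu,\nu&0,0,\mu&0,0,0&0,\pm i\beta\\ \hline
\psi(y)&\frac{1+e^{\mu y}}2&\frac{1+e^{\mu y}+e^{\nu y}}3&e^{\mu y}-\mu y&1+y^2&\frac{2+\cos\beta y}3
\end{array}
\]
Choose $\psi$ accordingly. It is positive, and it is not a homomorphism $\R\to\R_{>0}$. Comparing the two products of $(x,0),(y,0),(0,1)$ shows that the loop is proper. The pairs $(x,\psi(x))$ and $(y,1)$ generate $\R\times\R_{>0}$, so $G=G_p^+$ as soon as $E=E_p$.

For $d\le3$ the translates of $\psi$ span $E_p$, and we take $\theta=0$. For $d\ge4$ put $u=\psi-1$, and choose $v,w$ as above with $u,v,w$ linearly independent. The commutator of the maps (\ref{inner}) for $x$ and $x'$ shows that $E$ contains
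\[
u(x)f_{x'}-u(x')f_x=(u\wedge v)(x,x')\,w-(u\wedge w)(x,x')\,v,
\]
where $(u\wedge v)(x,x')=u(x)v(x')-u(x')v(x)$. The functions $u\wedge v$ and $u\wedge w$ are linearly independent. Hence $v,w\in E$ and $E=E_p$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{three}}
\begin{proof}
The listed multiplications define loops. Those in (i) have Lie multiplication groups by Theorem \ref{semisimple} and its proof. In (ii) the translations lie in the affine group of $\R^3$. In (iii) they lie in the Lie group of all maps
\begin{equation}\label{block}
(y,t)\mapsto(y+a,\ Ct+v(y)),\qquad C\in GL_2(\R),\ v\in E_p\otimes\R^2,
\end{equation}
for a suitable polynomial $p$.

Conversely, let $G$ be a Lie group. By Theorem \ref{solvable} we may assume that it is not solvable. If it is semisimple, Theorem \ref{semisimple} gives (i). Otherwise let $\mathfrak a\ne0$ be an abelian ideal and $N$ the subloop of Lemma \ref{normal}(ii). If $\dim N=3$, we have (ii). If $\dim N=1$, then $Mult(L/N)$ is solvable by Theorem \ref{two} and the kernel of $G$ on $L/N$ is metabelian, a contradiction.

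So let $\dim N=2$ and $L/N=\R$. Then $\g=\R Z+\m$, where $\m$ consists of the fields tangent to the cosets and $Z$ projects to $\partial_y$. The flow of $Z$ identifies $L$ with $\R\times\R^2$ in such a way that $Z=\partial_y$ and the fields in $\m$ have the form $(A(y)t+v(y))\partial_t$. The functions $A$ which occur form a finite-dimensional Lie algebra $\mathfrak b$. It is non-solvable and invariant under shifts of $y$. Hence the algebra of values $\mathfrak b(y)$ does not depend on $y$, and it contains $\mathfrak{sl}_2(\R)$.

The fields in $\mathfrak a$ have $A=0$, and their values at any $y$ fill $\R^2$. Since $[\m,\mathfrak a]\subseteq\mathfrak a$, multiplication by $A\in\mathfrak b$ is an endomorphism of $\mathfrak a$. So one non-zero polynomial annihilates all $A(y)$, and the eigenvalues of $A(y)$ are constant.

It follows that the values at $y$ of the ideal $\{A\in\mathfrak b;\ A(0)=0\}$ form an ideal of $\mathfrak b(y)$ consisting of nilpotent matrices. Such an ideal is zero. Thus $\mathfrak b$ is isomorphic to $\mathfrak{sl}_2(\R)$ or $\mathfrak{gl}_2(\R)$, and its centre consists of constant scalars. The derivation $d/dy$ of $\mathfrak b$ vanishes on the centre, so it is inner. After adding an element of $\m$ to $Z$, we may assume that all fields in $[Z,\m]$ have $A=0$. In the coordinates defined by this new $Z$ all functions $A$ are constant. The components of the functions $v$ span a finite-dimensional space invariant under differentiation. Hence $G$ lies in a group (\ref{block}).

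The second component of $(x,s)(y,t)$ is therefore affine in $t$ with linear part independent of $y$. It is also affine in $s$ with linear part independent of $x$. So it equals
\[
B(s,t)+\Phi(y)s+\Psi(x)t+\theta(x,y)
\]
with a constant bilinear map $B$. By (\ref{block}) the entries of $\Phi,\Psi,\theta$ are exponential polynomials, and they are normalized as in (iii).

Suppose that $B\ne0$. Lemma \ref{bilinear}, applied to $N$, gives $B(s,t)=\ell(s)\ell(t)b$ with $\ker\ell=\R b$. The determinant
\[
\det(\Psi(x)+B(s,\cdot))=\det\Psi(x)\,\bigl(1+\ell(s)\ell(\Psi(x)^{-1}b)\bigr)
\]
vanishes for no $s$. Hence $\Psi(x)$ preserves the line $\R b$, and likewise $\Phi(y)$ does. Then the matrices $C$ of all translations preserve $\R b$, so $G$ is solvable, a contradiction. Therefore $B=0$ and $L$ is of type (iii).
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AS} M. A. Akivis and A. M. Shelekhov, \emph{Geometry and Algebra of Multidimensional Three-Webs}, Kluwer, 1992.
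\bibitem{AF} A. Al-Abayechi and \'A. Figula, Topological loops having decomposable solvable multiplication group, arXiv:1507.00638.
\bibitem{BM} R. Bott and J. Milnor, On the parallelizability of the spheres, \emph{Bull. Amer. Math. Soc.} 64 (1958), 87--89.
\bibitem{bourbaki} N. Bourbaki, \emph{Lie Groups and Lie Algebras, Chapters 7--9}, Springer, 2005.
\bibitem{browder} W. Browder, Torsion in $H$-spaces, \emph{Ann. of Math.} 74 (1961), 24--51.
\bibitem{bruck} R. H. Bruck, \emph{A Survey of Binary Systems}, Springer, 1958.
\bibitem{CG} L. Corwin and F. P. Greenleaf, \emph{Representations of Nilpotent Lie Groups and Their Applications, Part I}, Cambridge Univ. Press, 1990.
\bibitem{F2} \'A. Figula, The multiplication groups of 2-dimensional topological loops, \emph{J. Group Theory} 12 (2009), 419--429; arXiv:1507.00148.
\bibitem{F3} \'A. Figula, On the multiplication groups of three-dimensional topological loops, \emph{J. Lie Theory} 21 (2011), 385--415.
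\bibitem{Fs} \'A. Figula, Three-dimensional topological loops with solvable multiplication groups, arXiv:1507.01134.
\bibitem{Fq} \'A. Figula, Lie groups as multiplication groups of topological loops, \emph{J. Math. Sci.} 218 (2016), 742--747.
\bibitem{FA} \'A. Figula and A. Al-Abayechi, Topological loops having solvable indecomposable Lie groups as their multiplication groups, \emph{Transform. Groups} 26 (2021).
\bibitem{FL} \'A. Figula and M. Lattuca, Three-dimensional topological loops with nilpotent multiplication groups, \emph{J. Lie Theory} 25 (2015), 787--805.
\bibitem{kerdman} F. S. Kerdman, Analytic Moufang loops in the large, \emph{Algebra and Logic} 18 (1979).
\bibitem{kuzmin1} E. N. Kuz'min, Mal'tsev algebras and their representations, \emph{Algebra and Logic} 7 (1968).
\bibitem{kuzmin2} E. N. Kuz'min, On the relation between Mal'tsev algebras and analytic Moufang loops, \emph{Algebra and Logic} 10 (1971).
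\bibitem{MPS} J. Mostovoy, J. M. P\'erez-Izquierdo and I. P. Shestakov, Nilpotent Sabinin algebras, \emph{J. Algebra} 419 (2014), 95--123.
\bibitem{nagy} G. P. Nagy, On the multiplication groups of semifields, \emph{European J. Combin.} 31 (2010), 18--24.
\bibitem{loops} P. T. Nagy and K. Strambach, \emph{Loops in Group Theory and Lie Theory}, de Gruyter, 2002.
\bibitem{schafer} R. D. Schafer, \emph{An Introduction to Nonassociative Algebras}, Academic Press, 1966.
\bibitem{SV} D. Stanovsk\'y and P. Vojt\v{e}chovsk\'y, Abelian extensions and solvable loops, \emph{Results Math.} 66 (2014), 367--384.
\bibitem{vesanen} A. Vesanen, Solvable groups and loops, \emph{J. Algebra} 180 (1996), 862--876.
\bibitem{yamaguchi} K. Yamaguchi, Differential systems associated with simple graded Lie algebras, \emph{Adv. Stud. Pure Math.} 22 (1993), 413--494.
\end{thebibliography}

\end{document}
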